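\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\curveC}{\mathsf C}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Otur}{\Omega_{\mathrm{tur}}}
\newcommand{\nutur}{\nu_{\mathrm{tur}}}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\title{A short construction of dissipative Euler flows\\
from a circular vortex filament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gancedo, Hidalgo-Torn\'e and Mengual proved that the 3D Euler equation has
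infinitely many weak solutions in $C([0,T],L^{2^-})$ that start from a circular
vortex filament, have finite and decreasing energy for positive times, and are
analytic outside a moving ring. We give a short and self-contained proof of this
theorem. The subsolution is a translated regularization of the initial velocity.
Its Reynolds stress is explicit, and one energy computation replaces the
asymptotic analysis of the Biot-Savart law. The solutions obtained are, in
addition, continuous for positive times.
\end{abstract}

\section{Introduction and main result}

This note concerns the incompressible Euler equation
\begin{equation}\label{eq:IE}
\partial_t v+\Div(v\otimes v)+\nabla p=0,
\qquad \Div v=0,
\qquad v|_{t=0}=v^\circ,
\end{equation}
on $[0,T]\times\R^3$, when the initial velocity is induced by a circular vortex
filament:
\begin{equation}\label{eq:circular}
v^\circ=\curl(-\Delta)^{-1}\omega^\circ,
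\qquad
\omega^\circ=\Gamma\delta_\curveC .
\end{equation}
Here $\Gamma\neq0$, and $\curveC=\{x_1^2+x_2^2=L^2,\ x_3=0\}$ is oriented
counterclockwise, so that
$\langle\omega^\circ,\varphi\rangle=\Gamma\oint_\curveC\varphi\cdot\dif l$.
The field $v^\circ$ lies in $L^{2^-}=\bigcap_{1<q<2}L^q(\R^3)$, but its energy is
infinite. Given a ``turbulence viscosity'' $\nutur>0$, we follow \cite{GHM} and
define a thickness, a height and a ``turbulence ring'' by
\begin{equation}\label{eq:ch}
c(t)=\sqrt{\nutur t},
\qquad
h(t)=\frac{\Gamma}{8\pi L}(1-2\log c(t))t,
\end{equation}
\begin{equation}\label{eq:tur}
\Otur(t)=\{x\in\R^3\,:\,\dist(x,h(t)e_3+\curveC)<c(t)\}.
\end{equation}
We prove the following statement.

\begin{thm}\label{thm:main}
Let $\nutur$ be any positive multiple of $|\Gamma|$, and let $T=L^2/(4\nutur)$.
For every sufficiently large constant $E_0$, the problem
\eqref{eq:IE}\eqref{eq:circular} has a weak solution $v\in C([0,T],L^{2^-})$ with
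these properties.
\begin{enumerate}[(i)]
\item\label{main:i} For every $0<t\leq T$,
$$
\frac12\int_{\R^3}|v(t,x)|^2\dif x=-\frac{L\Gamma^2}{2}\log c(t)+E_0 .
$$
\item\label{main:ii} For $x\notin\Otur(t)$ we have $v(t,x)=v^\circ(x-h(t)e_3)$.
\item\label{main:iii} On $(0,T]\times\R^3$, the velocity is continuous and the
pressure is smooth.
\end{enumerate}
In particular, there are infinitely many weak solutions whose energy is finite
and strictly decreasing for $t>0$, and which are analytic outside $\Otur(t)$.
\end{thm}

Theorem \ref{thm:main} contains the main theorem of Gancedo, Hidalgo-Torn\'e and
Mengual \cite[Theorem 1.1]{GHM}. The overall plan is theirs: find a solution of
the Euler-Reynolds equation whose stress is confined to the ring and has size
$c^{-2}$, and then remove the stress by convex integration. The proof becomes
shorter for three reasons.

First, in \cite{GHM} the vorticity is prescribed on a rotating cross section, and
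the pressure is recovered from singular integrals. We regularize the fundamental
solution of the \emph{bi}laplacian instead. Outside the ring the velocity is then
a translate of $v^\circ$, the pressure is explicit, and the thickening of the ring
is automatically the divergence of a symmetric tensor supported in the ring.

Second, the remaining error is handled in \cite{GHM} by expanding the
axisymmetric Biot-Savart kernel, correcting the pressure to meet two compatibility
conditions, and applying the antidivergence operator of Isett and Oh
\cite{IsettOh}. We need only the trivial bound on this error and one of its
moments. That moment is a combination of the energy and the impulse, and the
choice of $h$ cancels its logarithmic part. The divergence is then inverted by
integrating in $r$ and $z$.

Third, the blow-up of the energy at $t=0$ is handled in \cite{GHM} by a Baire
category argument in a time-weighted space, based on the perturbation property of
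\cite{DS10}. We use a direct iteration, proved here in full, whose perturbations
vanish near $t=0$. Since it never changes the pressure, the energy of the limit is
found by testing the equation with $x$. Nonuniqueness comes from varying $E_0$.

\subsection{Open questions and future work}

The regularization in Section \ref{sec:velocity} makes sense for any smooth closed
curve. However, Lemma \ref{lem:antidiv} uses the symmetries of the circle, and we
do not address the question, raised in \cite{GHM}, of general filaments. Our
iteration is qualitative, so it does not provide a H\"older exponent inside the
ring either.

\subsection{Overview of literature}

\subsubsection*{Vortex filaments}
The speed $-\frac{\Gamma}{4\pi L}\log c$ of a ring with a thin core of radius $c$
goes back to Kelvin. It is classical that it can be derived from the energy and
the impulse through a virial identity, see Lamb \cite[Chapter VII]{Lamb}. Lemma
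\ref{lem:force} is a version of that argument. Steady thin rings were constructed
by Fraenkel \cite{Fraenkel}, and the relation between Euler flows and the binormal
flow is studied in \cite{JerrardSeis}. For the Navier-Stokes equation with the
data \eqref{eq:circular}, existence and uniqueness in the axisymmetric class are
due to \cite{FengSverak} and \cite{GallaySverak}. The closest work to ours is
\cite{GHM}, and we know of no other proof of its theorem.

\subsubsection*{Convex integration}
De Lellis and Sz\'ekelyhidi \cite{DS09,DS10} reduced the construction of weak
Euler flows to that of subsolutions. Subsolutions with an expanding turbulence
zone were found for vortex sheets in \cite{Szekelyhidi,MengualSzekelyhidi}, and
for planar power-law vortices in \cite{Mengual}. Both \cite{Mengual} and
\cite{GHM} impose a vanishing second moment on the vorticity profile. Our kernel
has the analogous property built in.

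Section \ref{sec:hprinciple} is assembled from known ideas. The division into
stages and rank-one steps is that of Nash \cite{Nash}. The partition of unity in
velocity space and the Galilean phases come from the construction of continuous
Euler flows in \cite{DS13}. The use of one-dimensional waves in such an iteration
is due to Isett and Vicol \cite{IsettVicol}, see also \cite{Isett}. Demmel and
Wiedemann \cite{DemmelWiedemann} recently gave a short $L^2$ iteration on the
torus with plane waves that likewise preserve the total energy of the
subsolution. Localized h-principles with H\"older regularity, which require much
more work, can be found in \cite{EPP}. None of these results is used as a black
box below.

\subsubsection*{General notation}
\begin{itemize}
\item Cylindrical coordinates are $(r,\theta,z)$, with frame $e_r,e_\theta,e_z=e_3$.
We write $d(x)=\dist(x,\curveC)=\sqrt{(r-L)^2+z^2}$.
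\item We set $D=(0,T]\times\R^3$ and $\Otur=\{(t,x)\in D:x\in\Otur(t)\}$, a bounded
and relatively open subset of $D$. Compact subsets of $D$ may touch $t=T$. Note
that $0<c(t)\leq L/2$ on $(0,T]$.
\item Unless stated otherwise, the constants in $\lesssim$, $\sim$ and $O(\cdot)$
depend only on $L$, $\Gamma$, $\nutur$ and some fixed cutoff functions.
\item Matrices carry the operator norm. For a vector field $A$ we write
$\DD A=\nabla A+(\nabla A)^T$, so that
\begin{equation}\label{eq:symgrad}
\Div\DD A=\Delta A\qquad\text{whenever }\Div A=0.
\end{equation}
\end{itemize}

\subsection{Organization of the paper}

Section \ref{sec:heuristics} motivates \eqref{eq:ch}, and Section \ref{sec:sketch}
states the two propositions behind the theorem. The first is proved in Sections
\ref{sec:subsolution} and \ref{sec:energy}, with the help of an explicit
antidivergence given in the Appendix. Section \ref{sec:hprinciple} proves the
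second and concludes.

\section{Heuristics}\label{sec:heuristics}

This section is not used in the proofs. A core of radius $c$ has a cross section
of area $\sim c^2$, so a stress of size $c^{-2}$ inside it carries a bounded amount
of energy. This is what we can afford. Thickening the core requires a stress of
size $\dot c/c$, which suggests $c\dot c\sim1$.

A curved core also exerts on itself a net radial force of order $|\log c|$ per
unit length. A stress along the circle, like the tension in a hoop, can balance a
radial force, at an energy cost proportional to that force. A vertical translation
produces a radial force as well, proportional to $\dot h$. For the height in
\eqref{eq:ch} the two forces cancel up to a bounded remainder, which can be left to
the hoop stress.

\section{Sketch of the proof}\label{sec:sketch}

A \emph{subsolution} is a triple $(\bar v,\bar p,R)$, smooth on $D$ and with $R$
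symmetric, that solves the Euler-Reynolds equation
\begin{equation}\label{eq:IER}
\partial_t\bar v+\Div(\bar v\otimes\bar v+R)+\nabla\bar p=0,
\qquad \Div\bar v=0 .
\end{equation}
No bound is required as $t\to0$.

Let $\xi_1,\dots,\xi_6$ be the unit vectors $(e_i\pm e_k)/\sqrt2$ with $i<k$. The
matrices $\xi_j\otimes\xi_j$ form a basis of the symmetric matrices. We denote the
coordinates in this basis by $\ell_j$, and set
$$
\KK=\Big\{R=\sum_{j=1}^6\ell_j(R)\,\xi_j\otimes\xi_j\;:\;\ell_j(R)>0\text{ for all }j\Big\}.
$$
This is an open cone. It contains the identity $I$, because $\ell_j(I)=\frac12$.
For $R\in\KK$, both $|R|$ and $\ell_j(R)$ are at most $\tr R$. We call a
subsolution \emph{strict} if $R\in\KK$ in $\Otur$ and $R=0$ outside $\Otur$.

\begin{prop}[The subsolution]\label{prop:sub}
For every sufficiently large $E_0$ there is a strict subsolution
$(\bar v,\bar p,R)$ such that $\bar v(t,x)=v^\circ(x-h(t)e_3)$ outside $\Otur$,
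$\bar p\in L^1_{\mathrm{loc}}([0,T]\times\R^3)$, and
\begin{equation}\label{eq:Esub}
\frac12\int_{\R^3}(|\bar v|^2+\tr R)\dif x=-\frac{L\Gamma^2}{2}\log c(t)+E_0,
\qquad 0<t\leq T.
\end{equation}
\end{prop}

\begin{prop}[h-principle]\label{prop:h}
Let $(\bar v,\bar p,R)$ be a strict subsolution. There is a continuous field $v$ on
$D$, equal to $\bar v$ outside $\Otur$, such that $(v,\bar p)$ solves the Euler
equation in the sense of distributions on $(0,T)\times\R^3$, and
\begin{equation}\label{eq:Esol}
\int_{\R^3}(|v|^2-|\bar v|^2-\tr R)\dif x=0,
\qquad 0<t\leq T.
\end{equation}
\end{prop}

After these two statements, it only remains to check that $v$ attains the initial
data. This follows from H\"older's inequality, since the volume of the ring is of
order $t$ while the energy is of order $|\log t|$.

\section{The subsolution}\label{sec:subsolution}

\subsection{The velocity}\label{sec:velocity}

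Let $N(x)=1/(4\pi|x|)$, so that $v^\circ=\curl(N*\omega^\circ)$ and
$N=\Delta(|x|/8\pi)$ away from the origin. Fix a smooth radial function $H$ on
$\R^3$ with $H(x)=|x|/8\pi$ for $|x|\geq\frac12$. For $0<c\leq L/2$ put
$$
H_c(x)=cH(x/c),\qquad G_c=\Delta H_c,\qquad \eta_c=-\Delta G_c .
$$
For $|x|\geq c/2$ we have $H_c=|x|/8\pi$, and therefore $G_c=N$, $\eta_c=0$ and
$\partial_cH_c=0$ there. The divergence theorem gives $\int\eta_c=1$. We define
$$
A_c=\curl(H_c*\omega^\circ),
\qquad
u_c=\Delta A_c=\curl(G_c*\omega^\circ),
\qquad
\omega_c=\curl u_c=\eta_c*\omega^\circ,
$$
where the last equality uses $\Div\omega^\circ=0$. These fields are
divergence-free and smooth in $(c,x)$. Moreover,
\begin{equation}\label{eq:support}
u_c=v^\circ,\qquad \omega_c=0,\qquad \partial_cA_c=0
\qquad\text{in }\{d>c/2\}.
\end{equation}

\begin{lemma}\label{lem:velocity}
We have $|v^\circ|\lesssim 1/d$, and $|v^\circ|\lesssim|x|^{-3}$ for $|x|\geq2L$.
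In particular $v^\circ\in L^{2^-}$. Furthermore,
\begin{equation}\label{eq:bounds}
|u_c|+|\nabla\partial_cA_c|\lesssim c^{-1},
\qquad
|\omega_c|\lesssim c^{-2},
\end{equation}
and
\begin{equation}\label{eq:energy}
\frac12\int_{\R^3}|u_c|^2\dif x=-\frac{L\Gamma^2}{2}\log c+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $y_0\in\curveC$ be a closest point to $x$. Every $y\in\curveC$ satisfies
$|x-y|\geq d(x)$ and $|x-y|\geq\frac12|y-y_0|$. Hence, for $k=2,3$ and $c\geq0$,
$$
\int_\curveC\frac{|\dif y|}{(c+|x-y|)^{k}}
\lesssim\int_0^\infty\frac{\dif s}{(c+d(x)+s)^{k}}
\lesssim(c+d(x))^{1-k}.
$$
Taking $c=0$ gives $|v^\circ|\lesssim1/d$. The bounds \eqref{eq:bounds} follow too,
because scaling gives
$$
|\nabla G_c|+|\nabla^2\partial_cH_c|\lesssim(c+|x|)^{-2},
\qquad
|\eta_c|\lesssim(c+|x|)^{-3}.
$$
For the decay, use $\oint_\curveC\dif y=0$ to write
$v^\circ(x)=\Gamma\oint_\curveC(\nabla N(x-y)-\nabla N(x))\times\dif y$.

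To compute the energy, let $\tilde G_c=\eta_c*G_c$. This function is radial and
$|\tilde G_c|\lesssim c^{-1}$. By the mean value property, $\tilde G_c=N$ for
$|x|\geq c$. Integrating by parts,
\begin{align*}
\int_{\R^3}|u_c|^2\dif x
=\int_{\R^3}(G_c*\omega^\circ)\cdot\omega_c\dif x
&=\Gamma^2\oint_\curveC\oint_\curveC\tilde G_c(y-y')\dif y\cdot\dif y'\\
&=4\pi L^2\Gamma^2\int_0^\pi\tilde G_c\big(2L\sin\tfrac\theta2\big)\cos\theta\dif\theta .
\end{align*}
Define $\theta_c\sim c$ by $2L\sin(\theta_c/2)=c$. The interval $(0,\theta_c)$
contributes $O(1)$, and the rest equals
$$
L\Gamma^2\int_{\theta_c}^\pi\frac{\cos\theta}{2\sin(\theta/2)}\dif\theta
=L\Gamma^2\int_{\theta_c}^\pi\Big(\frac1\theta+O(1)\Big)\dif\theta
=-L\Gamma^2\log c+O(1).\qedhere
$$
\end{proof}

The velocity of the subsolution is
$$
\bar v(t,x)=u_{c(t)}(x-h(t)e_3).
$$
Until the end of Section \ref{sec:energy} we write $c=c(t)$ and describe all fields
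in the moving frame, that is, as functions of $x-h(t)e_3$. In this frame the ring
is $\{d<c\}$. From \eqref{eq:ch},
\begin{equation}\label{eq:dots}
\dot c=\frac{\nutur}{2c},
\qquad
\dot h=-\frac{\Gamma}{4\pi L}\log c .
\end{equation}

\subsection{The pressure}

We take the Bernoulli pressure of the translating flow,
$$
p_0=\dot h\,u_c\cdot e_3-\tfrac12|u_c|^2 .
$$
Recall the identities
$$
\Div(u_c\otimes u_c)=\omega_c\times u_c+\nabla\tfrac12|u_c|^2,
\qquad
\partial_3u_c=\omega_c\times e_3+\nabla(u_c\cdot e_3).
$$
Since $\partial_t\bar v=\dot c\,\Delta\partial_cA_c-\dot h\,\partial_3u_c$, these
identities and \eqref{eq:symgrad} give
\begin{equation}\label{eq:residual}
\partial_t\bar v+\Div(\bar v\otimes\bar v)+\nabla p_0
=\Div(\dot c\,\DD\partial_cA_c)+F,
\qquad
F=\omega_c\times(u_c-\dot he_3).
\end{equation}

\subsection{The Reynolds stress}

The first term on the right of \eqref{eq:residual} already has the required form.
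About the second we need only the following facts.

\begin{lemma}\label{lem:force}
The field $F$ is supported in $\{d\leq c/2\}$ and has the form
$F_r(r,z)e_r+F_z(r,z)e_z$, with $F_r$ even and $F_z$ odd in $z$. Moreover,
$$
|F|\lesssim c^{-3},
\qquad
\int_{\R^3}x\cdot F\dif x=O(1).
$$
\end{lemma}

\begin{proof}
The support and the pointwise bound follow from \eqref{eq:support},
\eqref{eq:bounds} and $|\dot h|\lesssim c^{-1}$. Since $G_c$ is radial,
$G_c*\omega^\circ=\alpha(r,z)e_\theta$ with $\alpha$ even in $z$. Taking curls,
$u_c=u_re_r+u_ze_z$ and $\omega_c=\omega_\theta e_\theta$, where $u_r$ is odd and
$u_z,\omega_\theta$ are even in $z$. Thus $F_r=\omega_\theta(u_z-\dot h)$ is even
and $F_z=-\omega_\theta u_r$ is odd.

We have $\omega_c\times u_c=\Div(u_c\otimes u_c-\frac12|u_c|^2I)$, and the tensor
in brackets has trace $-\frac12|u_c|^2$ and decays like $|x|^{-6}$. Hence
$$
\int_{\R^3}x\cdot(\omega_c\times u_c)\dif x=\frac12\int_{\R^3}|u_c|^2\dif x .
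$$
Convolution with $\eta_c$ preserves the linear field $e_3\times x=re_\theta$, so
$$
\int_{\R^3}x\cdot(\omega_c\times e_3)\dif x
=\int_{\R^3}\omega_c\cdot(e_3\times x)\dif x
=\langle\omega^\circ,re_\theta\rangle=2\pi L^2\Gamma .
$$
By \eqref{eq:energy} and \eqref{eq:dots}, we conclude that
$$
\int_{\R^3}x\cdot F\dif x
=-\frac{L\Gamma^2}{2}\log c+O(1)-2\pi L^2\Gamma\dot h=O(1).\qedhere
$$
\end{proof}

Lemma \ref{lem:antidiv} now provides a symmetric tensor $S$, smooth in $(t,x)$ and
supported in $\{d\leq c/\sqrt2\}$, with $\Div S=F$ and $|S|\lesssim c^{-2}$. Put
$R_0=\dot c\,\DD\partial_cA_c+S$. By \eqref{eq:support}--\eqref{eq:residual},
\begin{equation}\label{eq:R0}
\partial_t\bar v+\Div(\bar v\otimes\bar v)+\nabla p_0=\Div R_0,
\qquad
|R_0|\lesssim c^{-2},
\qquad
\supp R_0\subset\{d\leq\tfrac34c\}.
\end{equation}

\section{The energy}\label{sec:energy}

Adding a multiple of the identity to the stress makes the subsolution strict and
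fixes its energy at the same time.

\begin{proof}[Proof of Proposition \ref{prop:sub}]
Fix a smooth function $\sigma$ that equals $1$ on $[0,\frac34]$, is positive on
$[0,1)$ and vanishes on $[1,\infty)$. For a function $\kappa(t)$ to be chosen, let
$$
\rho=\kappa(t)\,\sigma(d/c),
\qquad
R=\rho I-R_0,
\qquad
\bar p=p_0-\rho .
$$
The function $\sigma(d/c)$ is smooth, because it is constant near the circle and
near the axis. Its integral is a positive constant times $c^2$. We may therefore
define a smooth $\kappa$ by requiring \eqref{eq:Esub}, that is,
$$
\frac32\kappa\int_{\R^3}\sigma(d/c)\dif x
=E_0-\frac{L\Gamma^2}{2}\log c-\frac12\int_{\R^3}(|u_c|^2-\tr R_0)\dif x
=E_0+O(1).
$$
The last equality follows from \eqref{eq:energy} and \eqref{eq:R0}. Thus
$\kappa\sim E_0c^{-2}$ on $(0,T]$ when $E_0$ is large.

By \eqref{eq:R0}, the triple $(\bar v,\bar p,R)$ is a subsolution. On the support
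of $R_0$ we have $R=\kappa(I+O(1/E_0))$, which lies in $\KK$ for large $E_0$. In the
rest of the ring, $R$ is a positive multiple of $I$. Outside the ring, $R=0$ and
$u_c=v^\circ$. Finally, $|\bar p|\leq\dot h^2+|u_c|^2+\rho$. So the integral of
$|\bar p(t)|$ over any fixed ball is at most $C(1+|\log t|^2)$, with $C$ independent
of $t$, and this is integrable in time.
\end{proof}

\section{The h-principle}\label{sec:hprinciple}

The basic step removes a rank-one piece of the stress. All the waves used in one
step point in the same direction, so their interactions are cancelled by a single
Airy stress function.

\begin{lemma}[Perturbation property]\label{lem:step}
Let $(v,p,R)$ be a subsolution, $a\in C_c^\infty(D)$, $\xi$ a unit vector and
$\varepsilon>0$. There is a subsolution $(v',p,R')$, equal to $(v,p,R)$ outside
$\supp a$, such that
$$
|v'-v|\leq4|a|+\varepsilon,
\qquad
|R'-R+a^2\xi\otimes\xi|\leq\varepsilon .
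$$
\end{lemma}

\begin{proof}
Fix a unit vector $n\perp\xi$ and let
$\nabla^\perp=\xi(n\cdot\nabla)-n(\xi\cdot\nabla)$. For every scalar function $f$,
the vector $\nabla^\perp f$ and the symmetric tensor
$(\nabla^\perp\otimes\nabla^\perp)f$ are divergence-free.

Choose $\chi\in C_c^\infty((-1,1)^3)$ with $\sum_{k\in\Z^3}\chi(\cdot-k)^2=1$. For
$\delta>0$, set $a_k=a\,\chi(v/\delta-k)$. Then $\sum_ka_k^2=a^2$, and
$|v-\delta k|\leq2\delta$ on $\supp a_k$. At each point at most eight of the $a_k$
are nonzero, so $\sqrt2\sum_k|a_k|\leq4|a|$. Only finitely many $a_k$ are not
identically zero. We assign \emph{distinct} positive integers $m_k$ to these
indices, and define for $\lambda\geq1$
$$
\theta_k=\lambda m_k\,n\cdot(x-\delta kt),
\qquad
B_k=-\frac{\sqrt2}{(\lambda m_k)^3}\nabla^\perp(a_k\sin\theta_k),
\qquad
w_k=\Delta B_k .
$$
In this proof, $O(\lambda^{-1})$ is uniform on $D$, with a constant that may depend
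on everything except $\lambda$. The leading term of $w_k$ arises when all three
derivatives fall on the phase, so $w_k=\sqrt2\,a_k\cos\theta_k\,\xi+O(\lambda^{-1})$.
Hence $w=\sum_kw_k$ is divergence-free and
$$
w=g\,\xi+O(\lambda^{-1}),
\qquad
g=\sqrt2\sum_ka_k\cos\theta_k,
\qquad
|g|\leq4|a| .
$$

For the linear terms, consider the symmetric tensors
$$
S_k=\delta k\otimes w_k+w_k\otimes\delta k-\DD(\partial_t+\delta k\cdot\nabla)B_k .
$$
By \eqref{eq:symgrad}, $\partial_tw_k+\Div S_k=0$. The last term of $S_k$ is
$O(\lambda^{-1})$, because $(\partial_t+\delta k\cdot\nabla)\theta_k=0$.

For the quadratic term, expand
$$
g^2-a^2=\sum_ka_k^2\cos2\theta_k
+\sum_{k\neq l}a_ka_l\big(\cos(\theta_k+\theta_l)+\cos(\theta_k-\theta_l)\big).
$$
Since the $m_k$ are distinct, this is a finite sum of terms $b\cos\theta$, where
$b$ is smooth, independent of $\lambda$ and supported in $\supp a$, and
$\nabla\theta=\lambda mn$ for an integer $m\neq0$. Let $\Phi$ be the sum of the
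corresponding functions $-(\lambda m)^{-2}b\cos\theta$. Then
$Z=(\nabla^\perp\otimes\nabla^\perp)\Phi$ is symmetric and divergence-free, and
$$
Z=(g^2-a^2)\,\xi\otimes\xi+O(\lambda^{-1})
=w\otimes w-a^2\xi\otimes\xi+O(\lambda^{-1}).
$$

Now define
$$
v'=v+w,
\qquad
R'=R+Z+\sum_kS_k-v\otimes w-w\otimes v-w\otimes w .
$$
Then $v'\otimes v'+R'=v\otimes v+R+Z+\sum_kS_k$, so $(v',p,R')$ is a subsolution.
Nothing has changed outside $\supp a$, and $|v'-v|\leq4|a|+O(\lambda^{-1})$.
Finally,
$$
R'-R+a^2\xi\otimes\xi
=\sum_k\big((\delta k-v)\otimes w_k+w_k\otimes(\delta k-v)\big)+O(\lambda^{-1}),
$$
whose norm is at most $16\delta|a|+O(\lambda^{-1})$. We first take $\delta$ small,
and then $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:h}]
We claim that for every strict subsolution $(v,\bar p,R)$ and every $\tau>0$ there
is a strict subsolution $(v',\bar p,R')$, with $v'=v$ outside $\Otur$, such that
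\begin{equation}\label{eq:stage}
|v'-v|\leq24\sqrt{\tr R}+\tau\quad\text{on }D,
\qquad\quad
\tr R'<\tau\quad\text{for }t\geq\tau .
\end{equation}
Indeed, $\{t\geq\tau,\ \tr R\geq\tau\}$ is a compact subset of $\Otur$. Take
$\phi\in C_c^\infty(\Otur)$, with $0\leq\phi<1$, so close to $1$ on this set that
$(1-\phi^2)\tr R<\tau$ whenever $t\geq\tau$. The functions
$a_j=\phi\sqrt{\ell_j(R)}$ are smooth, satisfy $a_j\leq\sqrt{\tr R}$, and
$\sum_ja_j^2\,\xi_j\otimes\xi_j=\phi^2R$. Apply Lemma \ref{lem:step} six times in
succession, with the pairs $(a_j,\xi_j)$. The result equals $(v,\bar p,R)$ outside
$\supp\phi$, and
$$
|v'-v|\leq24\sqrt{\tr R}+6\varepsilon,
\qquad
|R'-(1-\phi^2)R|\leq6\varepsilon .
$$
On the compact set $\supp\phi$, the matrix $(1-\phi^2)R$ lies in the open cone
$\KK$, and its trace is less than $\tau$ where $t\geq\tau$. Both properties pass to
$R'$ if $\varepsilon$ is small. This proves the claim.

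Starting from $(\bar v,\bar p,R)$, apply the claim repeatedly with $\tau=4^{-i}$,
$i=1,2,\dots$. We obtain strict subsolutions $(v_i,\bar p,R_i)$ with
$$
|R_i|\leq\tr R_i<4^{-i},
\qquad
|v_{i+1}-v_i|\leq25\cdot2^{-i}
\qquad\text{for }t\geq4^{-i}.
$$
Thus $R_i\to0$ and $v_i\to v$ locally uniformly on $D$. The limit $v$ is continuous
and equals $\bar v$ outside $\Otur$. Passing to the limit in \eqref{eq:IER} shows
that $(v,\bar p)$ solves the Euler equation in the sense of distributions.

It remains to prove \eqref{eq:Esol}. Since the pressure has not changed,
$$
\partial_t(v-\bar v)+\Div(v\otimes v-\bar v\otimes\bar v-R)=0,
$$
and both expressions in brackets vanish outside the bounded set $\Otur$. We may
therefore test with $\psi(t)x$, where $\psi\in C_c^\infty(0,T)$. The first term
drops out, because $v-\bar v$ is divergence-free and $x$ is a gradient. What
remains is
$$
\int_0^T\psi(t)\int_{\R^3}(|v|^2-|\bar v|^2-\tr R)\dif x\dif t=0 .
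$$
The inner integral is continuous on $(0,T]$, so it vanishes for every $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Apply Proposition \ref{prop:h} to the subsolution of Proposition \ref{prop:sub}.
Properties \ref{main:ii} and \ref{main:iii} are immediate, and \ref{main:i} follows
from \eqref{eq:Esub} and \eqref{eq:Esol}. Since $v^\circ$ is harmonic away from
$\curveC$, the field $v(t)$ is analytic outside the ring. Different values of $E_0$
give different solutions.

Fix $1<q<2$. The field $v$ is continuous on $D$, and $|v|\lesssim|x|^{-3}$ for
large $|x|$ uniformly in time. By dominated convergence, $v\in C((0,T],L^q)$. As
$t\to0$, property \ref{main:ii} and H\"older's inequality give
$$
\|v(t)-v^\circ(\cdot-h(t)e_3)\|_{L^q}
\leq|\Otur(t)|^{\frac1q-\frac12}\|v(t)\|_{L^2}+\|v^\circ\|_{L^q(\{d<c(t)\})}\to0,
$$
because $|\Otur(t)|\sim t$, $\|v(t)\|_{L^2}^2=O(|\log t|)$ and $v^\circ\in L^q$.
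Since $h(t)\to0$, it follows that $v(t)\to v^\circ$ in $L^q$. Thus
$v\in C([0,T],L^{2^-})$ with $v(0)=v^\circ$.

Finally, let $\varphi\in C_c^\infty([0,T)\times\R^3)$ be a vector field. By
Proposition \ref{prop:h} and the continuity of $v$, for every $0<\tau<T$,
$$
\int_\tau^T\int_{\R^3}
(v\cdot\partial_t\varphi+v\otimes v:\nabla\varphi+\bar p\Div\varphi)\dif x\dif t
+\int_{\R^3}v(\tau)\cdot\varphi(\tau)\dif x=0 .
$$
By \ref{main:i}, $v\in L^2((0,T)\times\R^3)$, and $\bar p$ is locally integrable up
to $t=0$. Letting $\tau\to0$ yields the weak formulation of
\eqref{eq:IE}\eqref{eq:circular}.\qed

\appendix

\section{Antidivergence operator}

\begin{lemma}\label{lem:antidiv}
Let $0<c\leq L/2$, and let $F=F_r(r,z)e_r+F_z(r,z)e_z$ be smooth and supported in
$\{d\leq c/2\}$, with $F_r$ even and $F_z$ odd in $z$. There is a smooth symmetric
tensor $S$, supported in $\{d\leq c/\sqrt2\}$, such that $\Div S=F$ and
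$$
|S|\lesssim\Lambda:=c\|F\|_{L^\infty}+c^{-2}\Big|\int_{\R^3}x\cdot F\dif x\Big| .
$$
If $c$ and $F$ depend smoothly on a parameter, then so does $S$.
\end{lemma}

\begin{proof}
We look for
$$
S=S_{rr}\,e_r\otimes e_r+S_{\theta\theta}\,e_\theta\otimes e_\theta
+S_{zz}\,e_z\otimes e_z+S_{rz}(e_r\otimes e_z+e_z\otimes e_r),
$$
with coefficients depending on $(r,z)$. Writing $f=rF_r$ and $g=rF_z$, the equation
$\Div S=F$ becomes
\begin{equation}\label{eq:cyl}
\partial_r(rS_{rr})+\partial_z(rS_{rz})-S_{\theta\theta}=f,
\qquad
\partial_r(rS_{rz})+\partial_z(rS_{zz})=g .
\end{equation}
Let $\beta(s)=c^{-1}\beta_1(s/c)$, where $\beta_1\in C_c^\infty(-\frac12,\frac12)$
is a fixed even function with integral $1$. Set
$$
m(z)=\int_0^\infty f(r,z)\dif r,
\qquad
M=\int_\R m(z)\dif z,
$$
and define
\begin{align*}
S_{\theta\theta}&=-M\beta(r-L)\beta(z),
&
rS_{rr}&=\int_0^r\big(f(s,z)-\beta(s-L)m(z)\big)\dif s,\\
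rS_{rz}&=\beta(r-L)\int_{-\infty}^z\big(m(s)-M\beta(s)\big)\dif s,
&
rS_{zz}&=\int_{-\infty}^z\big(g-\partial_r(rS_{rz})\big)(r,s)\dif s .
\end{align*}
These functions solve \eqref{eq:cyl}, and they depend smoothly on parameters.

Each of the three integrands has zero integral over the whole range of $s$. For
$S_{rr}$ and $S_{rz}$, this is the definition of $m$ and $M$. For $S_{zz}$, note
that $m-M\beta$ is even with zero integral, so $S_{rz}$ is odd in $z$, as is $g$.
Hence all four coefficients are supported in the square
$\{|r-L|\leq c/2,\ |z|\leq c/2\}\subset\{d\leq c/\sqrt2\}$, on which $r\sim1$.

For the estimate, we have $|f|+|g|\lesssim\Lambda/c$ and $|m|\lesssim\Lambda$. Also,
$$
\int_{\R^3}x\cdot F\dif x=2\pi\iint(rf+zg)\dif r\dif z
=2\pi LM+O(c^3\|F\|_{L^\infty}),
$$
so $|M|\lesssim c^2\Lambda$. Since $|\beta|\lesssim c^{-1}$ and
$|\beta'|\lesssim c^{-2}$, and the integrals run over intervals of length at most
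$c$, the formulas give
$|S_{\theta\theta}|+|S_{rr}|+|S_{rz}|\lesssim\Lambda$ and
$|\partial_r(rS_{rz})|\lesssim\Lambda/c$. The last bound implies
$|S_{zz}|\lesssim\Lambda$.
\end{proof}

\end{document}
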